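# Dimension Spectra of Growing Populations with Interacting or Overlapping Resettlement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the limiting spatial distribution of a population whose members reproduce and settle their children nearby. Existing theory requires different regions to develop independently, and this fails when a parent compares neighboring plots before choosing one. We prove that every monotone choice rule that gives the largest plots a positive chance, in any dimension, almost surely produces a nonrandom, strictly decreasing dimension spectrum $D_q$, with a freezing transition at a finite $q$. The theorem covers Models 5 and 6 of Ozik, Hunt and Ott, which they studied by simulation, and we prove the ordering of spectra that they observed. For their Model 7, in which families overlap, we find $D_q$ exactly for all $q\ge0$.

## I. Introduction

A population that grows by reproduction, with newcomers settling close to their parents, can develop clusters on every scale. Ozik, Hunt and Ott [1] proposed that these two ingredients are a generic source of multifractality, and they supported the proposal with seven point placement models.

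To make this precise, cover a probability distribution $\mu$ by a grid of side $\epsilon$, and let $\mu_i$ be the masses of the nonempty boxes. For $q\ge0$ set

$$
I(q,\epsilon)=\sum_i\mu_i^q,\qquad \tau(q)=\lim_{\epsilon\to0}\frac{\ln I(q,\epsilon)}{\ln\epsilon},\qquad D_q=\frac{\tau(q)}{q-1}.
$$

The information dimension $D_1$ is the limit of $\sum_i\mu_i\ln\mu_i/\ln\epsilon$. The distribution is *multifractal* if $D_q$ is not constant.

Reference [1] derives $D_q$ for Models 1–4 by averaging over realizations, and treats Models 5–7 numerically. In Models 1–4 disjoint cells evolve independently. Such models are versions of random multiplicative cascades, whose spectra are well understood, including their freezing at large $q$ [2–4].

In Models 5 and 6 a parent chooses the roomiest adjacent cell. Neighboring families then influence each other at every scale, and cascade theory does not apply. For deterministic measures, approximate multiplicativity is known to give a differentiable spectrum [5], but no such property was available here. We know of no earlier proof that $D_q$ even exists for these two models.

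In Model 7 the families are independent but overlap in space. Branching walks with shrinking steps were studied in [6,7]. Falconer [8] found $D_q$ for $q>1$ for randomly translated constructions with finitely many maps and translations of bounded density. Barral and Feng obtained formulas for $q<1$ for self-similar measures [9] and for projections of cascades [10]. Model 7 combines random weights, infinitely many children and a singular displacement law.

Our main result, Theorem 1, proves the proposal of [1] for a whole class of interacting rules. Its key step shows that the effect of a cell's surroundings on the moments deep inside it is at most a constant factor, at all depths.

Section II presents the models and results, Sec. III derives them, and Sec. IV concludes. Appendix A studies the averaged moments, and Appendix B proves the theorem used there.

## II. Models and Results

### A. Space-Seeking Rules (Models 1 and 4–6)

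Take the unit cube in $d\ge1$ dimensions, with opposite faces identified. A *cell* $Q$ of level $|Q|=k$ is a closed dyadic cube of side $2^{-k}$. To *divide* a cell is to place an individual at its center, cutting it into $2^d$ *subcells*. An undivided subcell of a divided cell is *vacant*. At time $0$ only the unit cube is divided, and for $d=1$ there is also an individual at the origin.

The possible positions of individuals are called *sites*. A subcell has one or two sites among its corners: the center of the cell it was cut from, and possibly the opposite corner. It is of *type I* or *type II* accordingly. These sites are already occupied when the subcell becomes vacant. For $d=1$ all subcells are of type II. For $d\ge2$ no site lies on a face of the unit cube, so identifying the faces has no effect.

Each individual $x$ is a corner of $2^d$ vacant cells $Q_\sigma(x)$, one in each orthant $\sigma\in\{+,-\}^d$. It reproduces at unit rate, and the child divides $Q_\sigma(x)$ with probability $\rho_\sigma$. Successive parents are therefore uniformly chosen, as in [1]. The *rule* $\rho$ is a function of the types and level differences of these $2^d$ cells. We call it *space-seeking* if:

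- **(S1)** $\rho_\sigma$ does not decrease when one of the other adjacent cells is divided;
- **(S2)** the largest adjacent cells have total probability at least some fixed $\kappa>0$.

The uniform rule gives the $p\to0$ limit of Model 1 for $d=1$, and Model 4 for $d=2$. Choosing a cell with probability proportional to any positive power of its volume is also space-seeking.

Let $T_Q$ be the time at which $Q$ is divided, and define

$$
Z_n(q)=\sum_{|Q|=n}\mathbb E\,e^{-qT_Q},\qquad \theta(q)=-\lim_{n\to\infty}\frac1n\log_2Z_n(q).
$$

**Theorem 1.** *For every space-seeking rule the following hold.*

*(a) The limit $\theta$ exists. It is continuous, increasing and strictly concave on $[0,\infty)$, and continuously differentiable on $(0,\infty)$. It satisfies $\theta(0)=-d$ and $\theta(1)=0$, and $\theta(q)/q$ has a unique maximizer $q_c\in(1,\infty)$.*

*(b) Almost surely the empirical distribution of the population converges weakly to a measure $\mu$ for which*

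$$
\tau(q)=\begin{cases}\theta(q),&0\le q\le q_c,\\ q\,\theta(q_c)/q_c,&q\ge q_c,\end{cases}\qquad D_1=\theta'(1). \tag{1}
$$

*In particular, $D_q$ is nonrandom, continuous and strictly decreasing, from $D_0=d$ to the positive limit $\theta(q_c)/q_c$.*

### B. Larger Interval and Sparse Square (Models 5 and 6)

In Model 5 ($d=1$) the child takes the larger adjacent interval. In Model 6 ($d=2$) it takes the largest adjacent square, preferring type I to type II among equals. Remaining ties are broken uniformly. Dividing a cell lowers its rank, so both rules are space-seeking with $\kappa=1$.

For $z>0$ define the increasing function

$$
g(z)=2z-1\quad(d=1),\qquad g(z)=\tfrac18\left(7z-3+\sqrt{17z^2-2z+1}\right)\quad(d=2).
$$

**Theorem 2.** *For the uniform rule, $\theta(q)=\log_2g^{-1}(q)$. For every $q>0$, the dimension $D_q$ of Model 5 strictly exceeds that of Model 1 with $p\to0$, and that of Model 6 strictly exceeds that of Model 4.*

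The first statement is the averaged formula of [1]. The second was observed there numerically.

### C. Unstructured (Model 7)

We start from one individual in $\mathbb R^d$. At each time step every individual has a child with probability $p\in(0,1]$. The case $p\to0$ means reproduction at unit rate in continuous time.

A child of generation $n$ is displaced from its parent by $b^{-n}\xi$, where $b>1$. The vectors $\xi$ are bounded, independent and identically distributed, and independent of the births. We assume that $\sum_{i\le j}b^{-i}\xi_i$ has a bounded density for some $j$.

Model 7 has $d=b=2$, with $\xi$ uniform on a circle of radius $1/2$. Here $j=5$ suffices, since a product of five Bessel functions $J_0$ is integrable over the plane.

For these models put

$$
\theta(q)=\log_b\frac{(1+p)^q-1}{p},\qquad\text{or}\qquad\theta(q)=\log_bq\quad(p\to0). \tag{2}
$$

**Theorem 3.** *Almost surely the empirical distribution converges weakly to a measure with $D_0=d$, $D_1=\min\{d,\theta'(1)\}$ and*

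$$
\tau(q)=\begin{cases}\displaystyle q\max_{q\le s\le1}\frac{\theta(s)+d}{s}-d,&0<q\le1,\\[2ex]
\displaystyle\min\Big\{d(q-1),\ q\max_{1\le s\le q}\frac{\theta(s)}{s}\Big\},&q\ge1.\end{cases} \tag{3}
$$

For Model 7 this gives $D_1=(1+p)\log_2(1+p)/p$. In the case $p\to0$,

$$
\tau(q)=\begin{cases}4q/(e\ln2)-2,&0\le q\le e/4,\\ \log_2q,&e/4\le q\le e,\\ q/(e\ln2),&q\ge e.\end{cases} \tag{4}
$$

### D. Discussion

Table I compares our results with the estimates that [1] obtained from $10^6$ points.

**Table I.** Information dimensions of the three models without a theory in [1].

| Model | Estimate in [1] | Limiting distribution |
|---|---|---|
| 5 | $0.84\pm0.01$ | nonrandom, $1/(2\ln2)<D_1<1$ |
| 6 | $1.30\pm0.02$ | nonrandom, $8/(11\ln2)<D_1<2$ |
| 7 ($p\to0$) | $1.36\pm0.05$ | $D_1=1/\ln2\simeq1.44$ |

Reference [1] reports $D_0\ne2$ for Model 7, but the limiting distribution has $D_0=2$ for every $p$. Also, as cascade theory predicts, the averaged formulas for Models 1 and 4 describe individual realizations only for $q\le q_c$.

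We do not obtain closed forms for Models 5 and 6. However, Appendix A gives upper bounds on $\theta(q)$ that use $n$ levels and have error $O(1/n)$. For these two rules finer cells do not affect coarser ones, so each bound is a calculation with finite Markov chains.

## III. Theory

### A. Box Sums

Below, $c$ and $C$ are positive constants that may change from line to line, and $\asymp$ means equality up to such factors. Until a limit is established, lower and upper bounds on $\tau$ refer to the lower and upper limits.

Suppose a measure is a sum of pieces of masses $m_i$. Suppose the $i$th piece lies within $C\epsilon$ of the $i$th box of a grid whose side is comparable to $\epsilon$. Bounded overlap then gives $I(q,\epsilon)\asymp\sum_im_i^q$ for $q>0$. It is therefore enough to let $\epsilon\to0$ along any geometric sequence.

Monotonicity of $\ell^q$ norms and Hölder's inequality give

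$$
I(q,\epsilon)\le I(s,\epsilon)^{q/s}\quad(s\le q),\qquad I(q,\epsilon)\le(C\epsilon^{-d})^{1-q/s}I(s,\epsilon)^{q/s}\quad(q\le s). \tag{5}
$$

We also use the Borel–Cantelli consequence that $\mathbb EX_n\le C\lambda^n$, for $X_n\ge0$, implies $X_n\le\lambda^ne^{o(n)}$ almost surely.

It suffices to prove (1) and (3) for each fixed $q>0$. Monotonicity in $q$ then extends them from rational $q$ to all $q$ at once. The value $D_0=d$ follows from $I(q,\epsilon)\le I(0,\epsilon)\le C\epsilon^{-d}$ and $\tau(0+)=-d$.

Both limits are differentiable at $q=1$. The functions $\ln I(q,\epsilon)/\ln\epsilon$ are concave in $q$, so their derivatives at $1$ converge, and $D_1=\tau'(1)$.

Finally, we write

$$
f(s)=s\theta'(s)-\theta(s).
$$

This function is strictly decreasing when $\theta$ is strictly concave. The derivative of $\theta(s)/s$ is $f(s)/s^2$.

### B. Space-Seeking Rules

Appendix A shows that $Z_n(q)\asymp2^{-n\theta(q)}$ and that $\theta$ is differentiable and strictly concave. It also shows that

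$$
\log_2(1+q/2)-d\le\theta(q)\le2^d\log_2(1+q/\kappa)-d. \tag{6}
$$

**The limiting distribution.** Whatever the rule, the family of any individual is a Yule process. Its size after time $t$, multiplied by $e^{-t}$, converges almost surely to an exponential variable of mean one [11].

Once all cells of level $k$ are divided, the future descendants of each living individual stay within $2^{-k}$ of it in the maximum norm. Since $k$ is arbitrary, $e^{-t}\sum_x\delta_x$ converges weakly to a measure $M$ of total mass $W\in(0,\infty)$. We have $\mu=M/W$.

The family of the center of $Q$ stays inside $Q$. Conversely, everyone inside $Q$ descends, after time $T_Q$, from that center or from one of at most two corners. Only finitely many sites lie on boundaries of level-$n$ cells. Taking subsequential limits cell by cell, we can thus write $M=\sum_{|Q|=n}M_Q$, where $M_Q$ is carried by $Q$ and has mass $m_Q$ with

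$$
e^{-T_Q}W_Q\le m_Q\le e^{-T_Q}W'_Q. \tag{7}
$$

Given the history up to $T_Q$, the variable $W_Q$ is exponential and $W_Q'$ is a sum of at most three independent exponentials.

Summing (7) gives $Z_n(1)\le\mathbb EW\le3Z_n(1)$, so $\theta(1)=0$. By (6) and concavity, $\theta$ is continuous at $0$ with $\theta(0)=-d$, and it is strictly increasing. Moreover $\theta(q)/q\to0$ as $q\to\infty$, while $f(1)>0$. So $f$ has a unique zero $q_c\in(1,\infty)$, which proves part (a).

**Upper bound on the moments.** By (7), $\mathbb E\sum_{|Q|=n}m_Q^s\le CZ_n(s)$. Hence $\tau(s)\ge\theta(s)$ almost surely. The first inequality in (5), with $s=\min(q,q_c)$, shows that $\tau(q)$ is at least the value in (1).

**Lower bound on the moments.** We use an embedded branching process, as in [12]. Fix $s\in(0,q_c)$, and put $\alpha=\theta'(s)$ and $f=f(s)>0$. Take $\delta>0$ small.

The *isolated process* in a cell starts with that cell divided and allows only individuals in its interior to reproduce. Appendix A shows three facts about it:

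- It is slower than the true process.
- Its copies in different cells of one level are independent.
- For large $m$, by time $t_m=m(\alpha+\delta)\ln2$ it divides on average at least $c2^{m(f-s\delta)}$ cells lying $m$ levels further down.

Choose $m$ so that this mean is at least $2\lambda$, where $\lambda=2^{m(f-2s\delta)}>1$.

Wait until all level-$k$ cells are divided, and call their collection $\mathcal G_0$. Given $\mathcal G_i$, run the isolated processes in its cells for the next time interval of length $t_m$. Let $\mathcal G_{i+1}$ consist of the cells they divide $m$ levels down.

The offspring numbers are bounded by $2^{dm}$. By Chebyshev's inequality, the conditional probability that $\#\mathcal G_{i+1}<\lambda\,\#\mathcal G_i$ is at most $C/\#\mathcal G_i$. The probability that this ever happens is at most $C2^{-dk}$.

Letting $k\to\infty$, we conclude that almost surely, for some $k$ and all large $n=k+im$, at least $\lambda^i$ level-$n$ cells satisfy

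$$
T_Q\le n(\alpha+2\delta)\ln2. \tag{8}
$$

The expected number of level-$n$ cells that satisfy both (8) and $W_Q<2^{-5s\delta n}$ is at most

$$
2^{ns(\alpha+2\delta)}Z_n(s)\,2^{-5s\delta n}\le C2^{n(f-3s\delta)}.
$$

Such cells are therefore almost surely $o(\lambda^i)$ in number. Applying (7) to the others gives $\tau(q)\le q\alpha-f+O(\delta)$.

Now let $\delta\to0$. Take $s=q$ if $q<q_c$, and let $s\uparrow q_c$ otherwise. This proves (1).

On $[0,q_c]$, $D_q$ is the slope of a chord of the strictly concave function $\theta$ through $(1,0)$, so it is strictly decreasing. Beyond $q_c$ it is a positive multiple of $q/(q-1)$. This completes the proof of Theorem 1. ∎

### C. Models 5 and 6

Fix $z>0$ and give each cell the weight $\phi(Q)=z^{|Q|}$. For $d=2$, multiply the weights of type II cells by the positive root $\omega$ of

$$
2z(\omega^2-1)=(z-1)\omega.
$$

Note that $\omega-1$ has the sign of $z-1$. Define

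$$
\Phi=\sum_x\sum_\sigma\phi(Q_\sigma(x)),\qquad\Delta=\sum_x\sum_\sigma(1-2^d\rho_\sigma)\,\phi(Q_\sigma(x)).
$$

Dividing $Q$ changes $\Phi$ by $2^dg(z)\phi(Q)$. For $d=1$ the change is $(4z-2)z^{|Q|}$. For $d=2$ it is $(3z+2\omega z-1)z^{|Q|}$ for type I and $(2z+4\omega z-2\omega)z^{|Q|}$ for type II. By the choice of $\omega$, both equal $4g(z)\phi(Q)$. Thus $\Phi$ has drift $g(z)(\Phi-\Delta)$.

Fix $q>0$. Write $\widehat\Phi=\int_0^\infty e^{-qt}\,\mathbb E\Phi_t\,dt$, and define $\widehat\Delta$ in the same way. Put

$$
G(z)=\sum_kz^kZ_k(q),\qquad z_q=2^{\theta(q)}.
$$

Since $Z_k\asymp z_q^{-k}$, the series $G$ converges for $z<z_q$ and diverges as $z\uparrow z_q$. Each new vacant cell survives for unit time with conditional probability at least $e^{-2}$, so $\widehat\Phi\asymp G$. For $z<z_q$, the Laplace transform of the drift equation is

$$
(g(z)-q)\,\widehat\Phi=g(z)\,\widehat\Delta-\Phi_0. \tag{9}
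$$

For the uniform rule $\Delta=0$. Dividing (9) by $\widehat\Phi$ and letting $z\uparrow z_q$ gives $g(z_q)=q$.

For Models 5 and 6, an individual contributes $\sum_\sigma[\phi(Q_\sigma)-\phi_*]$ to $\Delta$, where $\phi_*$ is the weight of its preferred cells. A type I cell at $x$ is always among the largest at $x$. Hence each ratio $\phi(Q_\sigma)/\phi_*$ is $z^j$ or $\omega z^j$ with $j\ge0$, and no term has sign opposite to $z-1$.

Consider the center of a cell $P$. With conditional probability at least $c$, one subcell of $P$ is divided within unit time of $T_P$, and no other is divided in the following unit of time. During that period the center contributes at least $c|z-1|z^{|P|}$ in absolute value. Therefore

$$
\widehat\Delta/(z-1)\ge cG\qquad(z\ne1),
$$

with $c$ locally uniform in $q$ and $z$.

Since $z_q>2^{-d}$, we have $g(z_q)>0$. Equation (9) now yields

$$
\frac{g(z_q)-q}{z_q-1}\ge c\qquad(q\ne1).
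$$

Let $\theta_0=\log_2g^{-1}$. Because $\theta'>0$ and $\theta(1)=0$, it follows that $[\theta(q)-\theta_0(q)]/(q-1)$ is locally bounded below by a positive constant. This proves Theorem 2 for $0<q<1$, and for $q=1$ by taking the limit.

For $q>1$, Eq. (1) reads $\tau(q)=q\max_{1\le s\le q}\theta(s)/s$. For the uniform rule the maximum is attained at some $s>1$, and there $\theta(s)>\theta_0(s)$. ∎

### D. Model 7

For $p>0$ let each step last a time $\ln(1+p)$. Write $|u|$, $T_u$ and $X_u$ for the generation, birth time and position of an individual $u$.

The size of the family of $u$, multiplied by $e^{-t}$, converges to $\pi_u=e^{-T_u}W_u$. Within one generation the $W_u$ are independent copies of a positive variable $W$, independent of the birth times up to that generation. The variable $W$ has mean one and all positive moments finite [11].

We have

$$
\mathbb E\sum_{|u|=1}e^{-sT_u}=\sum_{j\ge1}p(1+p)^{-sj}=b^{-\theta(s)},
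$$

with the middle expression replaced by $1/s$ when $p\to0$. Thus

$$
\mathbb E\sum_{|u|=n}\pi_u^s=\mathbb EW^s\,b^{-n\theta(s)}. \tag{10}
$$

Fatou's lemma gives $\sum_{|u|=n}\pi_u\le W$, and (10) at $s=1$ shows that equality holds almost surely. The family of $u$ lies within $Cb^{-|u|}$ of $X_u$, so the empirical distribution converges. Also

$$
I(q,b^{-n})\asymp W^{-q}\sum_B\pi(B)^q,
$$

where $B$ runs over boxes of side $b^{-n}$ and $\pi(B)$ is the sum of $\pi_u$ over $|u|=n$ with $X_u\in B$.

The next lemma plays the role of the moment estimate in [8]. We write $\mathbb E_\xi$ for the average over displacements only.

**Lemma.** *Let $w_u\ge0$ be summable weights on generation $n$ that do not depend on the displacements. Let $w_v$ be the total weight descended from $v$, and $w(B)$ the weight in $B$. For $q>1$ and $\delta>0$,*

$$
\mathbb E_\xi\sum_Bw(B)^q\le C(1+\delta)^n\sum_{k=0}^nb^{-(n-k)d(q-1)}\sum_{|v|=k}w_v^q. \tag{11}
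$$

*Proof.* For a bounded sum $S$ of independent nonnegative variables $S_i$, we have the Rosenthal-type inequality

$$
\mathbb ES^q\le(1+\delta)\sum_i\mathbb ES_i^q+C(\mathbb ES)^q. \tag{12}
$$

To see this, use $S^q\le\sum_iS_i[(1+\delta')S_i^{q-1}+C(S-S_i)^{q-1}]$. The second part has mean at most $C\,\mathbb ES\,(\mathbb ES^q)^{1-1/q}$. By Young's inequality this is at most $\delta'\mathbb ES^q+C(\mathbb ES)^q$. Taking $\delta'$ small gives (12).

For $|v|=k$, let $h_v(x)$ be the total weight of the generation-$n$ descendants $u$ of $v$ with $\|X_u-X_v-x\|_\infty\le b^{-n}$. The density assumption gives

$$
\mathbb E_\xi h_v(x)\le Cw_vb^{-(n-k)d},
$$

a bound that is trivial when $n-k<j$. Also $\int h_v\,dx=2^db^{-nd}w_v$.

The function $h_v$ is a sum of independent translates of the functions $h_{v'}$ of the children $v'$ of $v$. Put $J_v=b^{nd}\int\mathbb E_\xi h_v^q\,dx$. Then (12) gives

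$$
J_v\le(1+\delta)\sum_{v'}J_{v'}+Cw_v^qb^{-(n-k)d(q-1)}.
$$

In generation $n$ we have $J_u=2^dw_u^q$, and the founder's $J$ bounds the left side of (11). Iterating proves the lemma. ∎

**Upper bounds on the moments.** For $s\le1$, subadditivity and (10) give $\tau(s)\ge\theta(s)$. The second inequality in (5) then shows that $\tau(q)$ is at least the value in (3) for $q\le1$.

For $q>1$, Eq. (10) and monotonicity of norms give, almost surely,

$$
\sum_{|v|=k}\pi_v^q\le b^{-kq\theta(s)/s+o(k)}\qquad(s\le q).
$$

Apply (11) with $w=\pi$, conditionally on the births. This gives the same conclusion for $q>1$.

**Lower bounds on the moments.** Fix $s$ with $f=f(s)>0$, and put $\alpha=\theta'(s)$. The measure $b^{\theta(s)}\mathbb E\sum_{|u|=1}e^{-sT_u}\delta_{T_u}$ is a probability law with mean $\alpha\ln b$. By the law of large numbers, for large $m$ an individual has on average at least $\frac12b^{m(f-s\delta)}$ descendants $m$ generations later that are born within time $m(\alpha+\delta)\ln b$.

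Retain a bounded number of these, in order of birth, and repeat. This gives a Galton–Watson process $\mathcal G_i$ with bounded offspring and mean $\lambda=b^{mf'}$, where $f'\ge f-2s\delta>0$.

Each of the founder's infinitely many children starts an independent copy, so almost surely one copy survives. For that copy $\#\mathcal G_i\asymp\lambda^i$ [11], and $\mathcal G_i$ lies in generation $n=1+im$.

Choose $c$ with $\Pr(W\ge c)\ge3/4$. By Chebyshev's inequality and Borel–Cantelli, eventually at least half of $\mathcal G_i$ has $W_u\ge c$. Call this subset $\mathcal G_i'$. Its members satisfy

$$
\pi_u\ge b^{-n(\alpha+2\delta)}. \tag{13}
$$

For $q\ge1$ we have $\sum_B\pi(B)^q\ge\sum_u\pi_u^q$, so $\tau(q)\le q\alpha-f$. Take $s=q$ if $f(q)>0$, and otherwise let $s$ increase to the zero of $f$. Together with $\tau(q)\le d(q-1)$, which follows from (5), this proves (3) for $q\ge1$.

For $q<1$, let $w$ be the indicator of $\mathcal G_i$. At generation $k=1+jm$,

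$$
\mathbb E\sum_{|v|=k}w_v^2\le C\lambda^{2i-j}.
$$

The sum is nonincreasing in $k$, so intermediate generations are covered too. Applying (11) with exponent $2$ gives, almost surely,

$$
\sum_Bw(B)^2\le b^{n[2f'-\min(f',d)+O(\delta)]}.
$$

Let $w'\le w$ be the indicator of $\mathcal G_i'$. Hölder's inequality gives

$$
\sum_Bw'(B)^q\ge(\#\mathcal G_i')^{2-q}\Big(\sum_Bw(B)^2\Big)^{q-1}\ge b^{n[qf'+(1-q)\min(f',d)-O(\delta)]}.
$$

The last exponent increases with $f'$. Using (13) and letting $\delta\to0$, we obtain

$$
\tau(q)\le q(\alpha-f)-(1-q)\min(f,d).
$$

Choose $s\in[q,1]$ to maximize $(\theta(s)+d)/s$, whose derivative is $(f(s)-d)/s^2$. This choice is allowed because $f(s)\ge f(1)>0$. There are three cases:

- $s=q$ and $f\le d$, where the bound is $\theta(q)$;
- $f=d$, where it is $q\alpha-d=q(\theta(s)+d)/s-d$;
- $s=1$ and $f=\alpha\ge d$, where it is $d(q-1)$.

Each agrees with (3). Both one-sided derivatives of (3) at $q=1$ equal $\min\{d,\theta'(1)\}$, and $\tau(0+)=-d$. This proves Theorem 3. ∎

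## IV. Conclusion

Reproduction with local resettlement produces multifractality under every space-seeking rule, although neighboring families compete for cells at all scales. The spectrum is the same for almost every realization, decreases strictly with $q$, and freezes at a finite value of $q$. For unstructured resettlement it is given exactly by Eq. (3). Closed forms for Models 5 and 6, and the behavior of rules that violate (S1), remain open.

## Appendix A: The Averaged Spectrum

### 1. Comparison of Processes

We use the standard Poisson construction of monotone particle systems [13]. Each cell $R$ carries an independent Poisson process of *marks* $(t,u)$, of unit intensity on $(0,\infty)\times[0,2]$. Its rate $r_R\le2$ is the sum of the probabilities assigned to it by the individuals at its corners. A vacant cell is divided at a mark with $u\le r_R$, and $u$ also selects the parent. Let $\mathcal F_t$ be the history of the marks.

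Suppose that one set of divided cells is contained in another. By (S1), a cell vacant in both has at least as large a rate in the second. By induction over accepted marks, the inclusion persists in time. The same holds within a box, provided that its boundary sites contribute at least as much to the rates in the second process. We call this *comparison*.

While a divided cell has vacant subcells, they are the largest cells at its center. By (S2), the time needed to divide them all is stochastically at most a Gamma variable of shape $2^d$ and rate $\kappa$, whatever the history. Together with $r_R\le2$, this gives

$$
\Big(\frac{\kappa}{\kappa+q}\Big)^{2^d|R|}\le\mathbb Ee^{-qT_R}\le\Big(\frac2{2+q}\Big)^{|R|}.
$$

This yields (6) once $\theta$ is known to exist.

The isolated process in a cell $P$ uses only marks of cells strictly inside $P$. Let $T_R^P$ be its division times, and set

$$
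Z_n^P=\sum_{R\subset P,\ |R|=|P|+n}\mathbb Ee^{-qT_R^P},\qquad Y_n=\min_PZ_n^P.
$$

There are only finitely many different isolated processes, according to which corners of $P$ are sites.

For $R\subset Q$, comparison gives $T_R\le T_Q+T_R^Q$. Here the isolated process in $Q$ uses the marks after $T_Q$ and is independent of $\mathcal F_{T_Q}$. The same argument applies within an isolated process. Hence

$$
Z_{k+n}\ge Z_kY_n,\qquad Y_{k+n}\ge Y_kY_n. \tag{A1}
$$

By Fekete's lemma, $\Lambda(q)=\lim n^{-1}\ln Y_n$ exists and $Y_n\le e^{n\Lambda}$.

Label each subcell by its orthant, and write $+$ and $-$ for the all-plus and all-minus orthants. Given $k_0\ge2$, let $P^*$ be the cell reached from $P$ by the word $+-\cdots-$ of length $k_0$. Its lowest corner is the center of $P$.

**Theorem A.** *For each $\bar q<\infty$ there are $k_0$, $c$ and $C$ with the following property. For all $q\in[0,\bar q]$, all $n\ge0$ and all cells $P$, each of*

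$$
Z_n,\qquad Z_n^P,\qquad\mathbb E\Big[\sum_{R\subset P^*,\ |R|=|P^*|+n}e^{-q(T_R-T_P)}\ \Big|\ \mathcal F_{T_P}\Big]
$$

*lies between $ce^{n\Lambda(q)}$ and $Ce^{n\Lambda(q)}$.*

The proof is in Appendix B. It follows that $\Lambda=-\theta\ln2$ and that $\Lambda$ is convex. It also follows that $-n^{-1}\log_2Y_n$ is an upper bound on $\theta$ with error $O(1/n)$.

### 2. Differentiability

Fix $q>0$, and put $a_1=-\Lambda'(q+)\le a_2=-\Lambda'(q-)$. Define the finite measures

$$
\nu_n=e^{-n\Lambda(q)}\sum_{|R|=n}\mathbb E\big[e^{-qT_R}\delta_{T_R/n}\big],
$$

and define $\nu_n^P$ likewise for the isolated processes.

For each real $\lambda$ and all large $n$, Theorem A gives

$$
\int e^{-\lambda t}\,d\nu_n(t)\asymp e^{n[\Lambda(q+\lambda/n)-\Lambda(q)]},
$$

with constants independent of $\lambda$. So the $\nu_n$ are tight, and every subsequential limit $\nu$ satisfies

$$
c\le\int e^{-\lambda(t-a_1)}\,d\nu\le C\qquad\text{for all }\lambda>0.
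$$

Letting $\lambda\to\infty$ shows that $\nu$ has no mass below $a_1$ and an atom of mass at least $c$ at $a_1$. Negative $\lambda$ gives the corresponding statement at $a_2$. The same holds for $\nu_n^P$.

Suppose $a_1<a_2$, and let $a=\beta a_1+(1-\beta)a_2$ with $0<\beta<1$. For $|R|=n$, let $Q\supset R$ have level $\lfloor\beta n\rfloor$, and put $T'_R=T_Q+T_R^Q\ge T_R$. Independence and the two atoms give, for every $\delta>0$,

$$
\liminf_{n\to\infty}\ e^{-n\Lambda(q)}\sum_{|R|=n}\mathbb E\big[e^{-qT'_R};\ |T'_R/n-a|<\delta\big]\ge c^2.
$$

The terms with $T'_R-T_R>\delta n$ contribute at most $Ce^{-q\delta n}$. Therefore $\nu([a-2\delta,a+2\delta])\ge c^2$. So the finite measure $\nu$ has an atom of mass at least $c^2$ at every point of $(a_1,a_2)$, which is impossible.

Thus $\Lambda$ is differentiable, and by convexity its derivative is continuous.

Applied at $q=s$, the argument also shows that $\nu_m^P$ has mass at least $c$ within $\delta\ln2$ of $\theta'(s)\ln2$, for large $m$. Removing the weight $e^{-sT}$ gives the mean count $c2^{m(f(s)-s\delta)}$ used in Sec. III B.

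### 3. Strict Concavity

Suppose that $\Lambda(s)=a_0-as$ on $[q-h,q+h]\subset(0,\infty)$. We show that the weighted paths would have to stay near a straight line forever, and that they cannot.

Fix $K>0$. Call $P$ *deviant* if $\big|T_P-a|P|\big|>K$. Call $P$ a *checkpoint* of $R$ if $R\subset P^*$. Let $A_P\in\mathcal F_{T_P}$ be the event that $P$ is the coarsest deviant checkpoint of $P^*$. On this event it is the coarsest deviant checkpoint of every $R\subset P^*$. Put

$$
V(s)=\sum_Pe^{-|P|\Lambda(s)}\,\mathbb E\big[e^{-sT_P};A_P\big].
$$

Let $U_n$ be the contribution to $e^{-n\Lambda(q)}Z_n(q)$ from cells with no deviant checkpoint. Classify the remaining cells by their coarsest deviant checkpoint, and apply Theorem A. This gives

$$
V(s)\le C\quad(|s-q|\le h),\qquad c\le U_n+CV(q), \tag{A2}
$$

with constants independent of $K$.

Since $\Lambda$ is affine and every counted $P$ is deviant,

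$$
V(q)\le e^{-hK}\,[V(q-h)+V(q+h)].
$$

For large $K$, Eq. (A2) therefore forces $U_n\ge c/2$ for all $n$.

Now let $|R|=n$, and let $P$ be the $+$ subcell of $R$. Checkpoints correspond to occurrences of $+-\cdots-$ in the address of a cell. The address of $P^*$ is that of $R$ followed by $++-\cdots-$. So the checkpoints of $P^*$ are exactly $P$ and those of $R$.

Given $\mathcal F_{T_R}$, the time $T_P-T_R$ falls in each of $[0,1]$ and $[2K+2,2K+3]$ with probability at least some $c_K>0$. At least one of these two intervals makes $P$ deviant throughout. Hence the level-$(n+1)$ terms of $V(q)$ sum to at least $c'_KU_n$.

Summing over $n$ gives $V(q)=\infty$, contrary to (A2). Thus $\Lambda$ is strictly convex and $\theta$ is strictly concave.

## Appendix B: Proof of Theorem from Appendix A

We compare with a process that has the fastest possible boundary. Its excess over an ordinary process is then absorbed by iteration, as in the hole-filling method for elliptic equations [14].

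Let $\ell$ be a large integer, to be chosen, and take $k_0$ with $2^{k_0}>4\ell+1$. For $|Q|=k\ge k_0$ and $j\in\{\ell,2\ell\}$, let $\mathcal N_j(Q)$ be the box of $(2j+1)^d$ level-$k$ cells centered on $Q$.

In the *forced process* on this box, all its level-$k$ cells are divided at time $0$, and all sites at their corners are occupied. Each site on the boundary contributes rate $1$ to every adjacent vacant cell in the box. Interior sites follow the rule. By comparison, the forced process dominates any of our processes started with no finer cell of the box divided.

For a process $\eta$, put

$$
F(\eta)=\sum_{R\subset Q,\ |R|=k+n}e^{-qT_R(\eta)}.
$$

Let $H_n$ and $H_n'$ be the maxima over $Q$ of $\mathbb EF$ for the forced processes on $\mathcal N_{2\ell}(Q)$ and $\mathcal N_\ell(Q)$, respectively. Up to scaling there are finitely many such processes, determined by which level-$k$ vertices of the box are sites.

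**Step 1: two comparisons.** Stop the true process at the first time $S$ at which a level-$k$ cell of $\mathcal N_{2\ell}(Q)$ is divided, and compare with the forced process from then on. Bound $e^{-qS}$ by the sum of $e^{-qT_{Q'}}$ over the level-$k$ cells $Q'$ of the box. This gives

$$
Z_{k+n}\le(4\ell+1)^dZ_kH_n\qquad(k\ge k_0). \tag{B1}
$$

For each subcell $Q'$ of $Q$ we have $\mathcal N_{2\ell}(Q')\subset\mathcal N_\ell(Q)$. Hence

$$
H_n'\le2^dH_{n-1}. \tag{B2}
$$

**Step 2: copying a box into any cell.** The box $\mathcal N_{2\ell}(Q)$ has side less than one, so it lifts into $(-1,1)^d$. The map

$$
x\mapsto(\tfrac14,\tfrac12,\dots,\tfrac12)+x/4
$$

sends it into the interior of the unit cube and sends cells to cells.

This map also preserves sites and non-sites. Centers of cells are the points whose coordinates are dyadic fractions with the same reduced denominator, at least $2$. For $x\ne0$ this property is unchanged by the map. The image of $0$ is a site exactly when $d=1$.

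After rescaling, the box can thus be copied into the interior of any cell $P$. Choose $P$ with $Z_n^P=Y_n$. Let $\eta^-$ be the isolated process in $P$, started with all cells down to the level of the copy of $Q$ divided.

The ordinary isolated process contains this initial configuration by time $1$ with positive probability. We may take $k$ bounded in terms of $\ell$, since there are finitely many patterns. Division times increase with depth, so $Z^P_{n+k+2}\le2^{d(k+2)}Z_n^P$. Comparison now gives

$$
\mathbb EF(\eta^-)\le C_\ell Z^P_{n+k+2}\le C_\ell'Y_n. \tag{B3}
$$

**Step 3: boundary influence rarely crosses the buffer.** Identify the box with its copy. Let $\eta^+$ and $\eta^{++}$ be the forced processes on the large and small boxes, and drive all three processes by the same marks. Then $\eta^-\subset\eta^+$ in the large box, and $\eta^+\subset\eta^{++}$ in the small box.

Let $\mathcal D$ be the event that $\eta^-$ and $\eta^+$ ever differ in the small box. We claim that

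$$
\Pr(\mathcal D\mid\text{all marks in the small box})\le\delta_\ell,\qquad\delta_\ell\to0. \tag{B4}
$$

Condition on those marks. The marks in the remaining *buffer* are still Poisson. Take the side of $Q$ as the unit of length.

Suppose a cell becomes divided in $\eta^+$ but not in $\eta^-$. Then either it has a site on the outer boundary as a corner, or it shares a corner with an earlier such cell. Indeed, if its corners are not boundary sites, then either the cell it was cut from is undivided in $\eta^-$, or the two processes have different vacant cells at one of its corners.

Trace back from the first discrepancy in the small box. On $\mathcal D$ this gives a chain of buffer cells $R_1,R_2,\dots$ with the following properties:

- $R_1$ has a corner at a site on the outer boundary;
- consecutive cells share a corner;
- the cells are divided in $\eta^+$ at increasing positive times $t_1<t_2<\cdots$;
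- their sides add up to at least $\ell$.

We bound the probability of such a chain by two estimates.

First, consider chains with the first three properties. The first cell is produced at total rate at most $C\ell^d$. Vacant cells sharing a corner with a given cell have total rate at most $\beta=2\cdot4^d$. So the expected number of chains of length $i$ completed by time $t$ is at most $C\ell^d(\beta t)^i/i!$.

Put $\gamma=1/(e^2\beta)$. At $t=\gamma i$ the bound is at most $C\ell^de^{-i}$. Outside an event of probability $C\ell^de^{-\ell/2}$, every chain therefore has

$$
t_i>\gamma i\qquad\text{for all }i\ge\ell/2.
$$

Second, the Gamma bound of Appendix A applies to buffer cells under our conditioning. A buffer cell of side $2^{-j}$ satisfies $\mathbb Ee^{\kappa T/2}\le2^{2^dj}$, and there are at most $C\ell^d2^{dj}$ such cells. Choose $L$ large, depending only on $d$ and $\kappa$. Outside an event of probability $C\ell^de^{-\kappa\gamma\ell/8}$, every buffer cell of side $2^{-j}$, for every $j$, is divided by time $Lj+\gamma\ell/4$.

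When both estimates hold, $R_i$ has side at most $2^{-\gamma i/(2L)}$ for $i\ge\ell/2$. Every cell of the chain has side at most $1/2$. The sides thus add up to at most

$$
\frac\ell4+\sum_{i\ge1}2^{-\gamma i/(2L)},
$$

which is less than $\ell$ when $\ell$ is large. This proves (B4).

**Step 4: absorption.** We have

$$
F(\eta^+)\le F(\eta^-)+\mathbf 1_{\mathcal D}F(\eta^{++}),
$$

and $F(\eta^{++})$ depends only on marks in the small box. Equations (B2)–(B4) give

$$
H_n\le C_\ell'Y_n+2^d\delta_\ell H_{n-1}.
$$

By (A1), $Y_n\ge Y_1Y_{n-1}$, and $Y_1$ has a positive lower bound on $[0,\bar q]$. Fix $\ell$ so that $2^d\delta_\ell\le Y_1/2$ on this interval. Then

$$
\frac{H_n}{Y_n}\le C_\ell'+\frac12\,\frac{H_{n-1}}{Y_{n-1}}.
$$

Since $H_0=Y_0=1$, it follows that $H_n\le CY_n$.

By (A1) and (B1),

$$
Y_n\le Z_n\le Z_{n+k_0}/Y_{k_0}\le CY_n.
$$

Equation (B1) now gives $Y_{k+n}\le CY_kY_n$ for $k\ge k_0$. For $k<k_0$ this follows from $Y_{k+n}\le2^{dk}Y_n$. Fekete's lemma, applied to $CY_n$, yields $Y_n\ge C^{-1}e^{n\Lambda}$. This proves the bounds on $Z_n$.

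The bounds on $Z_n^P$ follow from

$$
Y_n\le Z_n^P\le Z_{|P|+n}/\mathbb Ee^{-qT_P},
$$

applied to one representative of each of the finitely many isolated processes.

Finally, $\mathcal N_{2\ell}(P^*)\subset P$ by the choice of $k_0$, and no cell strictly inside $P$ is divided at time $T_P$. Comparison bounds the conditional expectation in Theorem A above by $H_n$. The Gamma bound for the $k_0$ steps from $P$ to $P^*$, followed by the isolated process in $P^*$, bounds it below by $cY_n$. ∎
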